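\documentclass[aps,prd,twocolumn,showpacs,amsmath,amssymb]{revtex4}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cX}{\mathcal{X}}

\begin{document}

\title{Stability of nonlinear magnetic solitons and naked singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the linear stability of all horizonless static spherically
symmetric magnetic solutions for a class of nonlinear electrodynamics
with convex energy density and finite self-energy, which includes the
Born-Infeld theory. The answer depends on the bare mass, the difference
between the Arnowitt-Deser-Misner (ADM) mass and the field energy. If it
vanishes, the solution is stable. If it is negative, every harmonic with
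$\ell\ge2$ has exactly one growing mode, whose rate increases at least
as $\ell^4$, and a dipole runaway is present precisely when the ADM mass
is positive. For $\ell\ge2$ no semibounded self-adjoint boundary
condition at the singularity restores stability. The last result also
covers the overcharged Reissner-Nordstr\"om solution.
\end{abstract}

\pacs{04.70.-s, 04.70.Bw, 04.20.Dw}
\maketitle

\section{Introduction}

In the isolated horizon description of a hairy black hole \cite{AFK},
the ADM mass splits into a part carried by the horizon and a part
carried by the field outside it. Ashtekar, Corichi and Sudarsky (ACS)
identified the second part with the mass of a soliton, and read it as
energy that the black hole may lose \cite{ACS}. Bret\'on tested this
picture in nonlinear electrodynamics (NED) \cite{Breton}. Using the
inequalities of Moreno and Sarbach \cite{MS}, she concluded that the
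Einstein-Born-Infeld (EBI) black hole and its particle-like partner, the
EBIon, are stable, while two solitons with a regular center are not.

Much of this has since been put on a firmer basis. Nomura, Yoshida and
Soda included the second field invariant and proved the stability of EBI
black holes \cite{NYS}. Regular centers suffer from an angular gradient
instability \cite{DT,CL}, and in causal theories the center is always
singular \cite{RT}. What remains are the horizonless solutions with a
singular center. They comprise the conical particle-like solutions
\cite{Hoffmann,Demianski,TZ} and a family of naked singularities. The
inequalities of \cite{MS} were derived for the exterior of a horizon and
cannot decide these cases. We shall find unstable solutions that satisfy
all the inequalities tested in \cite{Breton}.

The closest results concern the vacuum and Maxwell theories. Gibbons,
Hartnoll and Ishibashi argued that the stability of the negative mass
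Schwarzschild solution depends on the boundary condition at the
singularity \cite{GHI}. Gleiser and Dotti observed that the Zerilli
function of a smooth perturbation has a pole at a finite radius, and
they exhibited a growing mode for one particular boundary condition
\cite{GD}. That mode is algebraically special \cite{CC} and has a
counterpart in the overcharged Reissner-Nordstr\"om (RN) solution
\cite{DGP,DG2}. In \cite{DG1} the absence of further growing modes was
supported numerically. It has recently been argued that a different
boundary condition excludes the RN mode \cite{Delucchi}. The instability
proofs just cited rest on explicit solutions, which are not available in
NED.

We consider the action
\begin{equation}
S=\frac{1}{4\pi}\int\Big[\frac{\mathcal R}{4}-L(F,\tilde F)\Big]
\,d{\rm vol},
\end{equation}
with $F=F_{ij}F^{ij}/4$ and $\tilde F=F_{ij}\,{*F^{ij}}/4$. The static
spherically symmetric solutions with magnetic charge $g>0$ and ADM mass
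$M=m(\infty)$ are
\begin{gather}
ds^2=-N dt^2+N^{-1}dr^2+r^2d\Omega^2,\nonumber\\
N=1-\frac{2m(r)}{r},\qquad m'=r^2\cL(B),
\end{gather}
where $B=g/r^2$ and $\cL(B)=L(B^2/2,0)$ is proportional to the energy
density. Put
\begin{equation}
p=\cL_B/B,\qquad \kappa=B\cL_{BB}/\cL_B .
\end{equation}
We use two hypotheses, imposed for all $B>0$.

(H1) $L$ is smooth and even in $\tilde F$, $L=F+O(F^2+\tilde F^2)$ for
weak fields, and $p>0$.

(H2) $\kappa\ge0$, $p-B^2L_{\tilde F\tilde F}>0$, and
$\limsup_{B\to\infty}\kappa<1/2$.

The first two conditions in (H2) exclude gradient instabilities, and the
third makes the self-energy finite. We treat three cases. 1) The
particle-like solution is stable (Theorem \ref{t1}). 2) Every other
horizonless solution is unstable, and we count its growing modes
(Theorem \ref{t2}). 3) Under (H1) alone, the instability persists for
every semibounded self-adjoint boundary condition (Theorem \ref{t3}).
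The mechanism behind the last two is that the kinetic energy acquires
exactly one negative direction when the Zerilli function has a pole.

\section{Horizonless solutions}

\subsection{The mass relation}

Under (H2) there is $\alpha\in(0,1/2)$ such that $\kappa\le\alpha$ for
strong fields. Thus $\cL_B=O(B^\alpha)$, the field energy
$M_{sol}=\int_0^\infty r^2\cL\,dr$ is finite, and
\begin{equation}
m(r)=m_0+\int_0^r\rho^2\cL\,d\rho,\qquad m_0=M-M_{sol}.
\end{equation}
We call $m_0$ the bare mass. Under (H1) alone we set $m_0=m(0^+)$, which
may be $-\infty$.

If there is a horizon at $r_\Delta$, the horizon mass used in
\cite{Breton}, $M_\Delta=\frac12\int_0^{r_\Delta}(1-2m')dr$, equals
$m_0$. The ACS relation $M-M_\Delta=M_{sol}$ therefore holds throughout
our class, and $m_0$ extends $M_\Delta$ to solutions without a horizon.

A solution with $m_0>0$ always has a horizon. Let $m_0=0$ and
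$\beta=\sup\cL_B$. By convexity, $r^2\cL=g\cL/B$ increases with $B$
towards $g\beta$. Hence $N$ increases with $r$ from
\begin{equation}
N_0=1-2g\beta
\end{equation}
to $1$, and the solution is horizonless exactly when $2g\beta\le1$. This
is the particle-like solution. Its center is conical if $N_0>0$. All
other horizonless solutions have $m_0<0$, with $rN\to2|m_0|$ as $r\to0$.
From now on $N>0$ for all $r>0$.

\subsection{Perturbation equations}

Spherical perturbations only change the parameters of the solution, by
Birkhoff's theorem. For a spherical harmonic $Y$ with $\ell\ge1$, set
\begin{gather}
\mu=\ell(\ell+1),\qquad\lambda=\mu-2,\qquad q=4\cL_B=4gp/r^2,\nonumber\\
h=\lambda r+6m-2r^3\cL=r(\mu-2N+rN').
\label{h}
\end{gather}
The background equations give
\begin{equation}
h'=b\equiv\lambda+gq>0,\qquad q'=-2\kappa q/r .
\label{bg}
\end{equation}
So $h$ increases from $6m_0$ to $+\infty$ if $\ell\ge2$, and to $6M$ if
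$\ell=1$. It is positive when $m_0=0$. When $m_0<0$ it has exactly one
zero $r_s$, unless $\ell=1$ and $M\le0$, in which case it is negative.

{\it Polar sector.} In the Regge-Wheeler gauge
$\delta g_{ab}=H_{ab}Y$ and $\delta g_{AB}=Kg_{AB}Y$, where
$a,b\in\{t,r\}$ and $A,B$ are angular indices. The vector potential
changes by $\phi\,{*dY}$, with the Hodge dual of the unit sphere. The
tensor $H_{ab}$ is traceless (a gauge choice if $\ell=1$) and is given
by a potential $\zeta$,
\begin{equation}
H_{ab}\nabla^br=\partial_a\zeta+r\partial_aK-q\phi\,\partial_ar .
\label{Hab}
\end{equation}
For time dependence $e^{kt}$ the field equations reduce to
\begin{gather}
\frac{(pN\phi')'}{p}-\frac{k^2\phi}{N}
=\frac{\kappa}{r^2}(\mu\phi+gK),\label{P1}\\
2rN(\zeta'-q\phi)+\mu\zeta+hK=0,\label{P2}\\
\frac{(r^2N\zeta')'}{r^2}-\frac{k^2\zeta}{N}+\frac{bK}{r}
=\Big[(Nq)'+\frac{2N-\mu}{r}q\Big]\phi .\label{P3}
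\end{gather}
These are Eqs. (34), (43) and (44) of \cite{MS}, in the dual magnetic
form. The dependence of $L$ on $\tilde F$ does not enter this sector
\cite{NYS}. The Einstein equations not used in the reduction follow from
the Bianchi identities wherever $h\ne0$, and hence everywhere for smooth
solutions.

Where $h\neq0$, define
\begin{equation}
u=\zeta/h,\qquad\psi=\phi-gu,\qquad\sigma=\lambda u-q\psi .
\end{equation}
Then (\ref{P2}) reads $K=-\mu u-2rN(u'+\sigma/h)$, and the other two
equations become
\begin{align}
(r^2Nu')'-\frac{k^2r^2u}{N}&=\Pi,\nonumber\\
(4pN\psi')'-\frac{4k^2p\psi}{N}&=
\frac{4p\kappa\mu\psi}{r^2}-\frac{2\kappa qrN\sigma}{h}-q\Pi,
\label{master}
\end{align}
with
\begin{equation}
\Pi=\frac rh\Big[\Big(\mu-2N-rN'+\frac{2rNb}{h}\Big)\sigma
-2\kappa qN\psi\Big].
\end{equation}
This is the pulsation system of \cite{MS} for the amplitudes
$\Psi=\sqrt\lambda\,ru$ and $\Phi=2\sqrt p\,\psi$.

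Let $dx=dr/N$. If $\ell\ge2$ or $M>0$, the pair $y=(ru,\sqrt p\,\psi)$
obeys $y_{xx}=[k^2+O(r^{-2})]y$ at large $r$. Levinson's theorem
\cite{Eastham} then has two consequences. For ${\rm Re}\,k>0$,
polynomially bounded solutions decay exponentially, together with their
derivatives. For $k^2<0$, no nonzero solution is square integrable at
infinity.

By a {\it growing mode} we mean a smooth nonzero solution of
(\ref{P1})--(\ref{P3}) with ${\rm Re}\,k>0$ that decays exponentially
with its derivatives and has
\begin{equation}
K,\quad\phi,\quad rN\phi',\quad\zeta/h\quad\mbox{bounded as }r\to0 .
\label{bc}
\end{equation}
In particular, the fractional changes of the area of the spheres and of
the radial magnetic field stay bounded. In vacuum, (\ref{bc}) reduces to
the condition adopted in \cite{GD}.

For $\ell=1$, the residual gauge transformations are the solutions with
$\psi=0$. For these $\Pi=0$ and $\phi=gu$. Multiplying the first
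equation (\ref{master}) by $\bar u$ and using (\ref{bc}), we get
$\int(r^2N|u'|^2+k^2r^2|u|^2/N)dr=0$, so $u=0$. A growing dipole mode
thus has $\psi\not\equiv0$ and is never pure gauge.

{\it Axial sector.} By Eqs. (3.35)--(3.40) and (3.50) of \cite{NYS},
this sector has two amplitudes $A$ and $Z$, with squared norm
$\int(|A|^2/r^2+|Z|^2/p)\,dr/N$ and potential energy
\begin{multline}
\int_0^\infty\Big[\frac{N|A'|^2}{r^2}+\frac{N|Z'|^2}{p}
+\frac{|\sqrt\lambda A+2gZ|^2}{r^4}\\
+\frac{\mu|Z|^2}{r^2(p-B^2L_{\tilde F\tilde F})}\Big]dr .
\label{axial}
\end{multline}
For $\ell=1$ the amplitude $A$ is absent, and there is also a stationary
solution that adds angular momentum. We take the Friedrichs boundary
condition in this sector. Under (H2) the form (\ref{axial}) is
nonnegative, so no horizonless solution has a growing axial mode.

\section{Particle-like solution}

\begin{theorem}\label{t1}
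Assume (H1), (H2), $m_0=0$ and $2g\beta\le1$. Then there is no growing
mode for any $\ell\ge1$. If $2g\beta<1$, initial data of finite norm and
finite energy $\cE$ have a unique evolution in the same class, and at
all times
\begin{equation}
|\Psi|^2+|\Phi|^2\le C\,r\,\cE ,
\label{bound}
\end{equation}
where $C$ depends only on the background. The axial amplitudes $A/r$ and
$Z/\sqrt p$ obey the same bound.
\end{theorem}

{\it Proof.} We complete squares, in the spirit of the $S$-deformation
of \cite{KI}. Define
\begin{align}
\cN={}&(\lambda r^2|u|^2+4p|\psi|^2)/N,\\
\cQ={}&\lambda r^2N\Big|u'+\frac\sigma h\Big|^2
+4pN\Big|\psi'-\frac{g\sigma}{h}\Big|^2\nonumber\\
&+\frac{\mu r|\sigma|^2}{h}+\frac{4p\kappa\mu|\psi|^2}{r^2}.
\end{align}
Expanding the squares and using
$\lambda u'-q\psi'=\sigma'-2\kappa q\psi/r$ gives
\begin{multline}
\cQ-\Big(\frac{r^2N|\sigma|^2}{h}\Big)'
=N(\lambda r^2|u'|^2+4p|\psi'|^2)\\
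+\frac{4p\kappa\mu|\psi|^2}{r^2}+\bar\sigma\Pi
-\frac{2\kappa qrN\sigma\bar\psi}{h}.
\end{multline}
The right side is the integrand of the quadratic form of (\ref{master}).
In particular, solutions satisfy $J'=\cQ+k^2\cN$, where
\begin{equation}
J=\lambda r^2N\Big(u'+\frac\sigma h\Big)\bar u
+4pN\Big(\psi'-\frac{g\sigma}h\Big)\bar\psi .
\end{equation}
Since $m_0=0$, we have $h>0$ and $\cQ\ge0$.

For a growing mode $J$ vanishes at infinity. It also vanishes at the
center, by (\ref{bc}), because
$r^2N(u'+\sigma/h)=-r(K+\mu u)/2$,
$\psi'-g\sigma/h=\phi'-g(u'+\sigma/h)$ and $p/r\to0$. Now
\[
{\rm Re}(\bar kJ)'=({\rm Re}\,k)(\cQ+|k|^2\cN),
\]
so $\cN\equiv0$. This is impossible for a growing mode.

Next let $N_0>0$. The function $b$ is nonincreasing and $h(0)=0$, so
$h\ge rb$. As $N\le1$, it follows that
$Nr^2b|\sigma|^2/h^2\le r|\sigma|^2/h$, and therefore
\begin{equation}
N(\lambda r^2|u'|^2+4p|\psi'|^2)\le2\cQ .
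\label{coer}
\end{equation}
Here $q\to4\beta$ at the center, so $p$ is comparable to $\min(r^2,1)$.
By (\ref{coer}) and Hardy's inequality, $\int(\cN+\cQ)dr$ is equivalent
near the center to the squared $H^1(\mathbb R^3)$ norm of the radial
functions $\sqrt\lambda\,u$ and $\psi$. A point has zero capacity in
$\mathbb R^3$, so smooth functions supported in compact subsets of
$(0,\infty)$ are dense in the space of finite norm and energy. This
space is thus the form domain of the Friedrichs extension. Existence,
uniqueness and conservation of
\[
\cE=\int_0^\infty\big(\cN[\partial_tu,\partial_t\psi]+\cQ[u,\psi]\big)dr
\]
follow from the spectral theorem.

From $r|u(r)|^2\le\int_r^\infty\rho^2|u'|^2d\rho$ and (\ref{coer}) we
get $|\Psi|^2\le2r\cE/N_0$. Choose $R$ such that $\kappa\ge1/2$ for
$r\ge R$. Then $\int_R^\infty(|\psi'|^2+|\psi|^2/r^2)dr\le C\cE$, which
gives $|\psi|^2\le Cr\cE$ for $r\ge R$. Integrating inwards with
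(\ref{coer}) gives $|\psi|^2\le C\cE/r$ for $r\le R$. This proves
(\ref{bound}).

In the axial sector, finite norm and energy force $A(0)=Z(0)=0$, and
Hardy's inequality again gives the density of compactly supported
functions. The Cauchy-Schwarz inequality then yields
$|A|^2\le\cE\int_0^r\rho^2d\rho/N$ and $|Z|^2\le\cE\int_0^rp\,d\rho/N$,
which imply the stated bound. \hfill$\square$

\section{Solutions with negative bare mass}

\begin{theorem}\label{t2}
Assume (H1), (H2) and $m_0<0$. Each harmonic with $\ell\ge2$ has exactly
one growing mode, up to normalization. Each harmonic with $\ell=1$ has
exactly one if $M>0$ and none if $M\le0$. The metric perturbation of the
mode is bounded in the static orthonormal frame. Its rate is real and
satisfies
\begin{equation}
k\ge\frac{\mu}{4r_s}\sqrt{\frac{W}{1+W}},\qquad
W=\int_{r_s}^{2r_s}\frac{h\,dr}{r^2N}.
\label{rate}
\end{equation}
In particular, $k>\ell^4/(35|m_0|)$ for all large $\ell$.
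\end{theorem}

To describe other boundary conditions, fix $0<r_0<r_s$. On $(0,r_0]$ the
system (\ref{master}) has smooth coefficients and the positive squared
norm $\int\cN dr$. We call a self-adjoint boundary condition at $r=0$
{\it conservative} if the resulting operator on $(0,r_0)$, with
$u'+\sigma/h=\psi'-g\sigma/h=0$ at $r_0$, is bounded below. Let
$\mathfrak q$ be its closed form. The domain of $\mathfrak q$ contains
the $H^1$ functions that vanish near $r=0$ and embeds continuously in
$H^1$ near $r_0$. When one argument vanishes near $r=0$, $\mathfrak q$
is given by $\int_0^{r_0}\cQ\,dr$. We use the same symbol for a
quadratic form and for its Hermitian polarization.

\begin{theorem}\label{t3}
Assume (H1), $-\infty\le m_0<0$ and $\ell\ge2$. For every conservative
boundary condition, (\ref{P1})--(\ref{P3}) have a smooth nonzero
solution that obeys it, has $\cN$ integrable at infinity, and has either
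${\rm Re}\,k>0$ or $k=0$.
\end{theorem}

If $k=0$, the product of this solution with $t$ solves the
time-dependent equations. In either case there is an unbounded gauge
invariant perturbation.

\subsection{Regular amplitudes}

The pole of (\ref{master}) at $r_s$ comes from dividing by $h$. To avoid
it we introduce $w=(v,\chi,\eta)$ by
\begin{gather}
\zeta=\eta+hv,\qquad\phi=\chi+gv,\nonumber\\
K=-\mu v-2rNv'.
\label{vars}
\end{gather}
This choice is suggested by the inverse mean curvature flow and the
monotonicity of the Hawking mass \cite{Geroch}, which have been applied
to negative mass singularities in \cite{BJ}. The proofs do not use that
interpretation. Let
\[
D=\exp\int\frac{\mu\,dr}{2rN},
\]
which grows like $r^{\mu/2}$ at infinity. Equations (\ref{vars})
determine $w$ up to a multiple of
\begin{equation}
w_*=(1,-g,-h)/D .
\end{equation}

Put $s=\lambda v-q\chi$ and define $z$ by
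\begin{equation}
(r^2Nv')'=z+k^2r^2v/N .
\label{V}
\end{equation}
Substituting (\ref{vars}) and using $p'/p=2(1-\kappa)/r$, we find that
(\ref{P2}) and (\ref{P1}) become
\begin{gather}
\eta'+\frac{\mu\eta}{2rN}=-s,\label{C}\\
(4pN\chi')'=4p\Big(\frac{\kappa\mu}{r^2}+\frac{k^2}{N}\Big)\chi-qz .
\label{X}
\end{gather}
Now $\zeta'=hv'+q\phi-\mu\eta/(2rN)$, and the right side of (\ref{P3})
minus its left side equals $I/r^2$, where
\begin{gather}
I=r^2N(\lambda v'-q\chi')+G+\frac{k^2r^2\eta}{N}-hz,\\
G=\frac{\mu rs}{2}+\Big(\frac\mu2-\frac{\mu^2}{4N}\Big)\eta .
\end{gather}
Equations (\ref{h}) and (\ref{C}) give
\begin{gather}
D\Big(\frac GD\Big)'=\frac{\mu rs'}{2}+\frac{\mu^2h\eta}{4r^2N^2},
\label{G}\\
D\Big(\frac{r^2\eta}{ND}\Big)'=-\frac{r^2s}{N}-\frac{h\eta}{N^2},
\label{eta}
\end{gather}
while (\ref{V}) and (\ref{X}) give
\[
[r^2N(\lambda v'-q\chi')]'=bz+k^2r^2s/N-\kappa\mu q\chi .
\]
Adding these, with $s'=\lambda v'-q\chi'+2\kappa q\chi/r$, we obtain
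\[
D\Big(\frac ID\Big)'=h\Big[\Big(\frac{\mu^2}{4r^2}-k^2\Big)
\frac{\eta}{N^2}-z'+\frac{\mu z}{2rN}\Big].
\]
Every solution of the field equations therefore satisfies
\begin{equation}
z'-\frac{\mu z}{2rN}=\Big(\frac{\mu^2}{4r^2}-k^2\Big)\frac{\eta}{N^2}.
\label{Z}
\end{equation}
Conversely, (\ref{V})--(\ref{X}) and (\ref{Z}) imply that $I/D$ is
constant, and they imply the field equations if the constant is zero.
All of these equations are regular at $r_s$. For $\ell=1$, $v$ occurs
only in (\ref{V}). In that case we let $w$ stand for $(\chi,\eta)$ and
recover $v$ afterwards.

The potential and kinetic energy densities are
\begin{align}
\cU={}&N(\lambda r^2|v'|^2+4p|\chi'|^2)\nonumber\\
&+\frac{4p\kappa\mu|\chi|^2}{r^2}+\frac{\mu^2|\eta|^2}{4r^2N^2},\\
\cT={}&\frac{\lambda r^2|v|^2+4p|\chi|^2}{N}-\frac{|\eta|^2}{N^2}.
\end{align}
Since $u=v+\eta/h$ and $\psi=\chi-g\eta/h$, the constraint (\ref{C})
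implies
\begin{equation}
\cT=\cN+\Big(\frac{r^2|\eta|^2}{Nh}\Big)' .
\label{TN}
\end{equation}
If $w$ solves (\ref{V})--(\ref{X}) and (\ref{Z}), and $w_1$ is any
triple obeying (\ref{C}), then
\begin{gather}
j'=\cU(w,w_1)+k^2\cT(w,w_1),\label{j}\\
j=\lambda r^2Nv'\bar v_1+4pN\chi'\bar\chi_1+z\bar\eta_1 .\nonumber
\end{gather}
For $w_1=w_*$, substitution gives
\begin{equation}
j-\frac{k^2r^2\eta\bar\eta_1}{Nh}=\frac{I-G}{D}.
\label{jstar}
\end{equation}

We prove both theorems together. For Theorem \ref{t2} we put $r_0=0$ and
omit all terms that refer to $(0,r_0)$. For Theorem \ref{t3} we use
$(u,\psi)$ on $(0,r_0)$ and $w$ on $(r_0,\infty)$. In both cases we
remove the freedom $w_*$ by requiring $\eta(r_0)=0$, so that
\begin{equation}
\eta=-\frac1D\int_{r_0}^rDs\,d\rho .
\label{volt}
\end{equation}
For $r_0>0$ we require $(u,\psi)=(v,\chi)$ at $r_0$. Choose $R>r_s$ (any
$R>0$ if $h$ has no zero) and define
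\begin{align}
U={}&\mathfrak q+\int_{r_0}^\infty\cU\,dr,\qquad T=T_+-T_-,\nonumber\\
T_+={}&\int_0^{r_0}\cN dr+\int_R^\infty\cN dr\nonumber\\
&+\int_{r_0}^R\frac{\lambda r^2|v|^2+4p|\chi|^2}{N}\,dr,\nonumber\\
T_-={}&\int_{r_0}^R\frac{|\eta|^2}{N^2}\,dr
+\frac{r^2|\eta|^2}{Nh}\Big|_{r=R}.
\label{forms}
\end{align}
By (\ref{TN}), $T$ does not depend on $R$. Let $\cX$ be the space of
such configurations for which $v$ and $\chi$ are locally $H^1$ and $U$
and $T_+$ are finite.

For $r_0=0$ we must check that (\ref{volt}) converges. Near the center
both $r^2N$ and $pN$ exceed a positive multiple of $r$. Hence
\begin{equation}
|v|+|\chi|\le C\,(U+T_+)^{1/2}(1+|\ln r|)^{1/2},
\label{log}
\end{equation}
with $v$ omitted for $\ell=1$. As $q=O(r^{-2\alpha})$, the function $s$
is integrable there. Note also that for $r_0=0$ we have $U>0$ unless
$w=0$. Indeed, $U=0$ gives $\eta=\chi'=0$, then $\chi=0$ since
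$\kappa\to1$ at infinity, and then $\lambda v=0$ by (\ref{C}).

\begin{lemma}\label{l1}
(i) If $\eta(r_s)=0$, or if $h$ has no zero, then $T(w)>0$ for $w\ne0$.
(ii) If $r_s$ exists, then $T$ takes negative values and is
nondegenerate on $\cX$.
\end{lemma}

{\it Proof.} (i) The function $r^2|\eta|^2/(Nh)$ is continuous and
vanishes at $r_0$, so (\ref{TN}) gives $T=\int_0^\infty\cN dr$. If this
is zero, then $\lambda u=\psi=0$. By (\ref{C}), $w$ is then a multiple
of $w_*$ on each side of $r_s$. The condition $\eta(r_0)=0$ and the
continuity of $\chi$ make both multiples vanish.

(ii) Let $w_s$ equal $w_*$ for $r>r_s$ and zero for $r<r_s$. Its
component $\eta$ is continuous because $h(r_s)=0$, so (\ref{volt})
holds. We have $T(w_s)=0$, and (\ref{eta}) gives
\begin{equation}
T(w,w_s)=\frac{r^2\eta}{ND}\Big|_{r=r_s}.
\label{pair}
\end{equation}
Smooth the jump of $(v,\chi)$ at $r_s$, and add a small bump to $\chi$
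so that $\eta$ is unchanged for $r\ge R$. This produces elements of
$\cX$ that converge to $w_s$ in $L^2(r_0,R)$, and $T$ is continuous
under this limit.

For real $w$ with $\eta(r_s)\ne0$, Eq. (\ref{pair}) gives
$T(w_s+\epsilon w)<0$ for small $\epsilon$ of the appropriate sign. If
$T(w,\cdot)=0$ on $\cX$, Eq. (\ref{pair}) gives $\eta(r_s)=0$, and then
$w=0$ by (i). \hfill$\square$

\subsection{Number of growing modes}

Take $r_0=0$ and consider a growing mode. By (\ref{P2}) and (\ref{bc}),
$\zeta$ has a limit at the center. Solve the last equation (\ref{vars})
with $v(0)=\zeta(0)/h(0)$, so that $\eta(0)=0$. Then $v'$ and $\chi'$
are bounded near the center, and so is $z$, by (\ref{Z}). At infinity
$w$ is a multiple of $w_*$ plus exponentially small terms. Thus
$w\in\cX$.

Apply (\ref{j}) to two growing modes $w$ and $w_1$, where $w$ has rate
$k$. At the center $j\to0$. At infinity we use (\ref{jstar}), with $I=0$
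and $G/D=O(r^{1-\mu})$. The result is
\begin{equation}
U(w,w_1)+k^2T(w,w_1)=0 .
\label{weak}
\end{equation}
Taking $w_1=w$ and using $U(w)>0$, we see that $k$ is real and $T(w)<0$.
By Lemma \ref{l1}(i), this rules out dipole modes when $M\le0$.

Equation (\ref{weak}) also shows that modes with different rates are
orthogonal with respect to $T$. Two independent modes would therefore
span a plane on which $T$ is negative definite. That plane would contain
a nonzero element with $\eta(r_s)=0$, contrary to Lemma \ref{l1}(i).
There is thus at most one growing mode.

\subsection{Existence of the unstable mode}

Suppose that $r_s$ exists, and take $R$ so large that $\kappa>0$ for
$r\ge R$. For large $\gamma>0$, the form $U+\gamma T_+$ is the square of
a Hilbert norm on $\cX$. By (\ref{volt}), and by (\ref{log}) if $r_0=0$,
the functions $\eta$ belonging to the unit ball are bounded and
equicontinuous on $[r_0,R]$. Hence $T_-$ is a compact form, and
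\[
[w,w_1]=U(w,w_1)+\gamma T(w,w_1)
\]
is represented by the identity minus a compact operator. By Lemma
\ref{l1}(ii), we can take $\gamma$ so large that $[w,w]<0$ for some $w$.

If this form is degenerate, a vector in its kernel solves (\ref{weak})
for all $w_1\in\cX$, with $k^2=\gamma$. Otherwise it makes $\cX$ a
Pontryagin space with a finite number $n\ge1$ of negative squares.
Pontryagin's theorem \cite{Pontryagin} states that a bounded
self-adjoint operator on such a space has an $n$-dimensional invariant
subspace on which the form is nonpositive.

Apply it to the operator $\mathsf S$ defined by
$[\mathsf Sw,w_1]=T(w,w_1)$. We obtain $w\ne0$ with $\mathsf Sw=\tau w$
and $[w,w]\le0$. Since $T$ is nondegenerate, $\tau\ne0$. So (\ref{weak})
again holds for all $w_1\in\cX$, now with $k^2=\gamma-1/\tau$. Moreover,
\begin{equation}
k^2<0\quad\Longrightarrow\quad T(w)=\tau[w,w]\le0 .
\label{sign}
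\end{equation}

We now show that $w$ solves the field equations. Test (\ref{weak}) with
$(v_1,\chi_1)$ compactly supported in $(r_0,\infty)$ and
$\int Ds_1dr=0$, so that $\eta_1$ also has compact support. If $z$ is
any solution of (\ref{Z}), an integration by parts turns the terms
containing $\eta\bar\eta_1$ into $\int z\bar s_1dr$. Consequently
$\lambda$ times (\ref{V}), and (\ref{X}), hold up to a common multiple
of $(\lambda D,-qD)$. This is absorbed by adding a multiple of $D$ to
$z$. Hence $w$ is smooth and $I/D$ is constant.

To evaluate the constant, choose $w_1$ zero near $r_0$ and equal to
$w_*$ for $r\ge R$. Substitution and (\ref{G}) give
$\cU(w,w_*)=-(G/D)'$, so $G/D$ has a limit at infinity. The limit is
zero, because $|G|/D\le C(|s|+|\eta|/r)$ and the right side is square
integrable for $w\in\cX$. Equations (\ref{j}), (\ref{jstar}) and
(\ref{weak}) then yield
\[
0=\frac{I-G}{D}\Big|_R+\frac GD\Big|_R=\frac ID\Big|_R .
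\]
Thus $I\equiv0$.

{\it End of the proof of Theorem \ref{t3}.} Test functions supported to
the left of $r_0$ give (\ref{master}) there, with the chosen boundary
condition. Those that do not vanish at $r_0$ give $u'+\sigma/h=v'$ and
$\psi'-g\sigma/h=\chi'$ at $r_0$. Since $\eta(r_0)=0$ and
$\eta'(r_0)=-\sigma(r_0)$, this says that $u'$ and $\psi'$ are
continuous. So $(\zeta,\phi,K)$ is a smooth solution on $(0,\infty)$. It
is nonzero, since $u=\psi=0$ implies $w=0$ as in Lemma \ref{l1}(i).

Suppose $k^2<0$. Square integrability forces $u=\psi=0$ for $r>r_s$, so
$\eta=-hv$ there and $\eta(r_s)=0$. Lemma \ref{l1}(i) then contradicts
(\ref{sign}). Therefore either $k=0$, or we may choose the root with
${\rm Re}\,k>0$. \hfill$\square$

{\it The mode of Theorem \ref{t2}.} Here $U(w)>0$ and $U(w)+k^2T(w)=0$,
so $k^2$ is real and nonzero. By (\ref{sign}) it is positive, and we
take $k>0$. Equation (\ref{Z}) shows that $z$ is bounded near the center
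and polynomially bounded at infinity. Test functions that are constant
near $r=0$ give
\begin{equation}
\lambda r^2Nv'\to0,\qquad pN\chi'\to0\qquad(r\to0).
\label{nat}
\end{equation}

For $\ell=1$ we obtain $v$ from (\ref{V}) by variation of constants. We
use the homogeneous solution that is regular at the center and the one
that decays at infinity. These are independent, by the remark on gauge
transformations in Sec. II B. The resulting $v$ is bounded near the
center, has $r^2Nv'\to0$ there, and is polynomially bounded at infinity.

For every $\ell$, integrating (\ref{V}) from the center now shows that
$v'$ is bounded. Since $\kappa\le\alpha$ near the center, we have
$q(\rho)\le q(r)(r/\rho)^{2\alpha}$ for $\rho<r$. Integrating (\ref{X})
with (\ref{log}) and (\ref{nat}) gives
\[
|pN\chi'|\le Crq\,(1+|\ln r|)^{1/2}.
\]
As $pN$ is comparable to $rq$, $\chi'$ is integrable and $\chi$ is
bounded. Repeating the estimate shows that $\chi'$ is bounded. Hence
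(\ref{bc}) holds. At infinity the solution is polynomially bounded and
therefore decays exponentially. It is a growing mode.

By (\ref{Hab}), the orthonormal components of $H_{ab}$ are
$\zeta'-q\phi+rK'$ and $k(\zeta+rK)/N$. Both are bounded, by (\ref{P2})
and because $r(rNv')'=(r^2Nv')'-rNv'$ is bounded.

\subsection{Growth rate}

For each $R\in(r_s,2r_s)$, Eq. (\ref{forms}) gives $-T\le T_-$. Multiply
this by $h(R)/[R^2N(R)]$ and integrate over $R$. We find
\[
-WT\le(1+W)\int_0^{2r_s}\frac{|\eta|^2}{N^2}\,dr
\le(1+W)\frac{16r_s^2}{\mu^2}\,U .
\]
Since $U=-k^2T$, this is (\ref{rate}).

As $\ell\to\infty$, Eq. (\ref{h}) gives $\lambda r_s\to6|m_0|$. With
$h\ge\lambda(r-r_s)$ and $rN\to2|m_0|$, we get
$\liminf W\ge W_\infty=3(1-\ln2)$. Thus
\[
\liminf_{\ell\to\infty}\frac{k|m_0|}{\ell^4}
\ge\frac1{24}\sqrt{\frac{W_\infty}{1+W_\infty}}>\frac1{35}.
\]
This completes the proof of Theorem \ref{t2}. \hfill$\square$

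\section{Born-Infeld solutions}

The Born-Infeld Lagrangian is
\begin{equation}
L=\beta^2\Big(\sqrt{1+2F/\beta^2-\tilde F^2/\beta^4}-1\Big).
\end{equation}
It has $p=(1+B^2/\beta^2)^{-1/2}$, $\kappa=p^2$,
$p-B^2L_{\tilde F\tilde F}=1/p$ and $\sup\cL_B=\beta$. So (H1) and (H2)
hold. The soliton mass is $M_{sol}=\frac23g\sqrt{g\beta}\,{\bf K}$,
where ${\bf K}$ is the complete elliptic integral of modulus $1/\sqrt2$
\cite{Breton}.

Theorems \ref{t1} and \ref{t2}, together with the black hole result of
\cite{NYS}, classify the whole family. {\it The outer static region of
an EBI solution is free of growing modes if and only if it is bounded by
a horizon or the solution is the EBIon.} For $2g\beta\le1$ the criterion
is simply $M\ge M_{sol}$. For $2g\beta>1$ every horizonless solution is
unstable. Duality invariance \cite{GR} extends the classification to
electric and dyonic solutions, with $g^2$ the sum of the squared
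charges.

The inequalities tested in \cite{Breton} are $\cL>0$, $\cL_B>0$,
$\cL_{BB}>0$ and $0<N\kappa<3$. With $a^2=g/\beta$ and $m_0<0$ we have
\[
N\kappa\le\Big(1+\frac{2|m_0|}{r}\Big)\frac{r^4}{r^4+a^4}
<1+\frac{2|m_0|}{a}.
\]
All of them therefore hold for the unstable solutions with $-a<m_0<0$.
What distinguishes the EBIon is that $h$ has no zero.

The loss of stability at $M=M_{sol}$ is abrupt. Fix $\ell$ and
$2g\beta<1$, and let $m_0\to0^-$. Then $r_s/|m_0|\to6/b(0)$ and $W$
tends to a positive constant. By (\ref{rate}), the growth rate diverges
at least as $1/|m_0|$.

Finally, for the Born-Infeld naked singularities every self-adjoint
boundary condition is conservative. Put $y=(u,\psi)$. Since $q$ is
bounded, near the center we have $\cQ\ge C^{-1}r|y'|^2-Cr|y|^2$, while
$\cN$ is comparable to $r^3|y|^2$. An estimate of the form (\ref{log})
shows that the negative term has relative form bound zero. The minimal
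operator is therefore bounded below, and so are all its self-adjoint
extensions, because the deficiency indices are finite. The same holds
for RN by Hardy's inequality, since its polar potentials behave as
$-2/(9x^2)$ at the singularity $x=0$ \cite{DG2}.

\section{Final Remarks}

In the theories considered, $M_{sol}$ is the same for every solution of
a given charge, so its positivity does not signal an instability. Among
horizonless solutions the deciding quantity is the other term in the ACS
relation, the bare mass. When it is negative the potential energy
remains positive, but the kinetic energy has one negative direction in
each harmonic for which $h$ vanishes. Another boundary condition changes
the potential energy and leaves that direction in place. In particular,
a boundary condition that excludes the known RN mode, if it is
self-adjoint, leaves some other unbounded smooth perturbation.

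The Maxwell theory gives a check on the equations. For $p=\kappa=1$ and
$k=\mu/(2r_s)$,
\[
(\zeta,\phi,K)=\big(-\lambda r_s-4g^2/r,\ g,\ -\mu\big)\,e^{-kx}
\]
solves (\ref{P1})--(\ref{P3}). For $\ell\ge2$ this is the algebraically
special mode of \cite{DGP}. For $\ell=1$ the rate is $k=3M/(2g^2)$, that
of the Abraham-Lorentz runaway. The dipole mode of Theorem \ref{t2},
present exactly for $m_0<0<M$, is thus the self-gravitating counterpart
of the runaway of a classical charge with negative bare mass
\cite{Spohn}.

The Bronnikov and Dymnikova solitons studied in \cite{Breton} have a
bounded energy density, which cannot be convex. They lie outside (H2),
and they are subject to the gradient instability of \cite{MS,DT}.

Our results are linear. The stability of the particle-like solution is
asserted only for condition (\ref{bc}) or for finite energy, and we have
not proved decay. Theorem \ref{t3} leaves open for which boundary
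conditions the growth is merely linear. It would be interesting to know
whether the EBIon is nonlinearly stable, given that solutions of
slightly smaller mass are unstable with arbitrarily large rates.

\end{document}
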